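\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\edp}{\textup{\textsc{MaxEDP}}\xspace}
\newcommand{\ndp}{\textup{\textsc{MaxNDP}}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{On Routing in Bounded Treewidth Graphs:\\
A Short Proof of a Quadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a capacitated graph and a list of terminal pairs, \edp and \ndp ask us
to connect as many pairs as possible by paths that respect the edge capacities
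or the node capacities, respectively. Ene, Mnich, Pilipczuk, and Risteski
[SWAT 2016] proved that the multicommodity flow relaxation of \edp can be
rounded in polynomial time with a loss of $\Oh(r^3)$ in graphs of treewidth~$r$.

We give a simpler proof, which also lowers the loss to $\Oh(r^2)$. It is an
induction on the number of vertices, and the only result it quotes is the
max-flow min-cut theorem. With small changes it gives the same bound for \ndp,
which Ene et al.\ could treat only in graphs of bounded pathwidth.
\end{abstract}

\section{Introduction}

This paper is about rounding fractional routings in graphs of small treewidth.
An instance consists of an undirected graph $G$ with positive integer
capacities and pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$. A \emph{routing}
selects some of the pairs and joins each selected pair by one path, without
exceeding any capacity. Finding a largest routing is the Maximum Edge Disjoint
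Paths problem (\edp) if the capacities are on the edges, and the Maximum Node
Disjoint Paths problem (\ndp) if they are on the vertices.

The usual upper bound on the optimum is the multicommodity flow relaxation.
For \edp in $n$-vertex graphs its integrality gap is
$\Theta(\sqrt n)$~\cite{GVY,CKS06}. The lower bound comes from a grid, so it is
linear in the treewidth. Chekuri, Khanna, and Shepherd~\cite{CKS09} proved an
upper bound of $\Oh(r\log r\log n)$ for treewidth $r$ and asked whether the grid
is the worst case.

\begin{conjecture}[\cite{CKS09}]\label{conj}
In graphs of treewidth $r$, the flow relaxation has integrality gap $\Oh(r)$.
\end{conjecture}

The first bound depending on $r$ alone, $\Oh(r\cdot 3^r)$ for \edp, is due to
Chekuri, Naves, and Shepherd~\cite{CNS}. The main theorem of Ene, Mnich,
Pilipczuk, and Risteski~\cite{EMPR} reduces it to $\Oh(r^3)$. Better bounds are
available in terms of the feedback vertex set number~\cite{FMS}, but we know of
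no later simplification or improvement for treewidth. We prove the theorem
of~\cite{EMPR} in the following stronger form.

\begin{theorem}\label{thm:edp}
Given an instance of \edp, a tree decomposition of width less than $r$, and a
fractional solution $f$, one can find a routing of at least $|f|/(168r^2)$ pairs
in polynomial time. In particular, the integrality gap for \edp is $\Oh(r^2)$ in
edge-capacitated graphs of treewidth at most $r$.
\end{theorem}

For \ndp, Ene et al.\ obtained $\Oh(r^3)$ where $r$ is the \emph{pathwidth}.
Our argument does not need this restriction.

\begin{theorem}\label{thm:ndp}
Theorem~\ref{thm:edp} also holds for \ndp in node-capacitated graphs, with $196$
in place of $168$.
\end{theorem}

\mypar{Relation to the earlier proofs.}
We keep the basic dichotomy of~\cite{CNS}: either the terminals can send flow to
a small separator, or there is a sparse cut, on one side of which separators
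become smaller. From~\cite{EMPR} we take three further ideas: to use sparsity
$\Theta(1/r)$, to cut as low in the decomposition as possible, and to close the
cut-off set downwards.

The difference lies in how progress is measured. Ene et al.\ classify the nodes
of the decomposition as safe or unsafe and as good or bad. They track the
largest adhesion of an unsafe node and the largest adhesion of a bad node,
lowering the first by cutting and the second by discarding flow. We instead give
each flow path a fixed set of at most $r$ vertices, and count how many of them
are still on its side of all the cuts made so far. When a sparse set is cut off,
either this count drops for a third of the flow meeting the set, which pays for
the cut, or half of that flow can be rounded inside the set at once. The
classification of nodes, the two parameters, and the discarding step all
disappear. We also save a factor of $r$, because we round half of the flow at
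hand where~\cite{EMPR} rounds a $1/r$ fraction.

Both earlier proofs import the single-vertex rounding of~\cite{CKS06}. We prove
what we need of it by a short uncrossing argument, without clustering or
rerouting.

\mypar{Paper organization.}
Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:edp} proves
Theorem~\ref{thm:edp}. Sect.~\ref{sec:ndp}, which is not needed for that theorem,
gives the changes for node capacities.

\section{Preliminaries}\label{sec:prelim}

For a vertex set $A$, let $\delta(A)$ be the set of edges with exactly one end in
$A$, and let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$.
Capacities and other weights are extended to sets by summation.

\mypar{Tree decompositions.}
A tree decomposition of $G$ is a rooted tree $\sT$ whose nodes carry \emph{bags}
of vertices, such that the two ends of each edge share a bag and the bags
containing any given vertex form a nonempty subtree. It has width less than $r$
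if no bag has more than $r$ vertices.

We use the decomposition only through the standard elimination order. Let
$\tp(v)$ be the highest node whose bag contains $v$. Order $V(G)$ linearly so
that $u<v$ whenever $\tp(u)$ is deeper than $\tp(v)$. Let $C_v$ be the vertex set
of the component of $v$ in $G[\{u: u\le v\}]$, and put
\[
  B_v=\{v\}\cup N(C_v).
\]

\begin{lemma}\label{lem:order}
For all vertices $u\le v$:
\begin{enumerate}
\item[(a)] $|B_v|\le r$;
\item[(b)] $C_u$ is either contained in $C_v$ or disjoint from and nonadjacent
to $C_v$;
\item[(c)] a path from $C_v$ to a vertex $w\ge v$ meets $B_v$, and stays in $C_v$
until it first does so.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (b) and (c) are immediate from the definitions. For (a), let $A$ be the set
of vertices that occur only in the subtree rooted at $\tp(v)$. A vertex of $N(A)$
occurs both inside and outside this subtree, so it is larger than $v$ and lies in
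the bag of $\tp(v)$. Hence $C_v\subseteq A$ and $B_v\subseteq A\cup N(A)$.
A vertex of $A$ outside the bag of $\tp(v)$ is smaller than $v$, whereas no
vertex of $B_v$ is. So that bag contains $B_v$.
\end{proof}

\mypar{Multicommodity flow relaxation.}
We call $s_i$ the \emph{source} of pair $i$. The two terminals of a pair are
distinct, but different pairs may share terminals. A \emph{flow} assigns
nonnegative values to paths, and it is \emph{feasible} if the total value on each
edge (for \ndp, each vertex) is at most its capacity. A \emph{fractional
solution} is a feasible flow $f$ that sends some amount $x_i\le 1$ from $s_i$ to
$t_i$ for each $i$. Its value is $|f|=\sum_i x_i$. It is given by the list of its
\emph{flow paths}, the paths $P$ with $f(P)>0$, each labeled with its pair.

\mypar{Cuts.}
We use the max-flow min-cut theorem in the following form. Let $T$ be a set of
vertices of an edge-capacitated graph, and let each vertex $u$ have a supply
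$d(u)\ge0$. A feasible flow sending $d(u)$ from every $u$ to $T$ exists if and
only if $\capa(\delta(A))\ge d(A)$ for all $A$ disjoint from $T$. The flow can be
taken integral if $d$ is integral. The same holds in digraphs, with the set
$\delta^+(A)$ of arcs leaving $A$.

The function $\capa(\delta(A))-d(A)$ is submodular, and one minimum cut
computation minimizes it over all $A$ lying between two prescribed sets. Each
inclusion-maximal set chosen below can therefore be found greedily in polynomial
time.

\section{Algorithm for \edp in Bounded Treewidth Graphs}\label{sec:edp}

We begin with the case in which the sources can reach a common vertex. Up to the
constant this is known; see \cite[Sect.~3.1]{CKS06} and
\cite[Proposition~3.4]{CNS}.

\begin{proposition}\label{prop:hub}
Let $f$ be a fractional solution in a graph $H$, and let $z\in V(H)$. Suppose that
another feasible flow $g$ sends $y_i\le x_i$ units from $s_i$ to $z$, for all $i$
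simultaneously. Then a routing in $H$ of at least $\frac17\sum_i y_i$ pairs can
be found in polynomial time.
\end{proposition}

\begin{proof}
Choose a maximal set $I$ of pairs of $H$ such that
\[
  \rho(X):=\capa(\delta(X))-\sum_{i\in I}|X\cap\{s_i,t_i\}|\ \ge\ 0
  \qquad\text{for all }X\subseteq V(H)\setminus\{z\}.
\]
By max-flow min-cut, the $2|I|$ terminals of these pairs can be joined to $z$ by
paths that together respect the capacities. This gives a routing of $|I|$ pairs.

We now find a second routing. The function $\rho$ is nonnegative, integral, and
submodular, so the union $X_0$ of all sets with $\rho=0$ has $\rho(X_0)=0$.
Consider each pair $i\notin I$ with no terminal in $X_0$. As $I$ is maximal, some
$Y$ has $\rho(Y)<|Y\cap\{s_i,t_i\}|$. This $Y$ is not contained in $X_0$, so
$\rho(Y)=1$ and $s_i,t_i\in Y$. Enlarge $Y$ to a maximal set with $\rho\le1$; by
submodularity it then contains $X_0$. Let $Y_1,\dots,Y_q$ be the distinct sets
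obtained in this way.

The sets $Y_j\setminus X_0$ are disjoint: for $j\ne l$, maximality gives
$\rho(Y_j\cup Y_l)\ge2$, and hence $\rho(Y_j\cap Y_l)=0$. They are also
connected: if $Y_j\setminus X_0$ split into nonempty, nonadjacent parts $A$ and
$A'$, we would have
\[
  2\le\rho(X_0\cup A)+\rho(X_0\cup A')=\rho(Y_j)+\rho(X_0)=1.
\]
Routing one pair inside each of them gives a routing of $q$ pairs.

Finally, let $X=X_0\cup Y_1\cup\dots\cup Y_q$. Then $\rho(X)\le q$, so
$\capa(\delta(X))\le 2|I|+q$. Every pair $i\notin I$ has a terminal in $X$, so
$\delta(X)$ separates $s_i$ from $z$ or from $t_i$. Thus pair $i$ sends at least
$y_i$ across $\delta(X)$ in $g$ or in $f$. Consequently
\[
  \sum_i y_i\le |I|+2(2|I|+q)\le 7\max\{|I|,q\},
\]
and we return the larger of the two routings.
\end{proof}

Now fix $G$, the order from Sect.~\ref{sec:prelim}, and a fractional solution $f$.
For a flow path $P$ with largest vertex $p$, put $C(P)=C_p$ and $B(P)=B_p$. Note
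that $P$ lies in $C(P)$. These sets always refer to the original graph $G$. For
$K\subseteq V(G)$, let $\sP(K)$ be the set of flow paths contained in $G[K]$.

\begin{definition}[Potential]
The \emph{potential} of $K\subseteq V(G)$ is
\[
  \Phi(K)=\sum_{P\in\sP(K)} f(P)\,\bigl(2r-|B(P)\cap K|\bigr).
\]
\end{definition}

The coefficient of $f(P)$ lies between $r$ and $2r$, and it can only grow when
$K$ shrinks.

\begin{definition}[Sparse set]
Given $K$ and $A\subseteq K$, let $\mu(A)$ be the total flow on the paths of
$\sP(K)$ whose source is in $A$, and let $\delta_K(A)$ be the set of edges between
$A$ and $K\setminus A$. The set $A$ is \emph{sparse} if
$\capa(\delta_K(A))<\mu(A)/(6r)$.
\end{definition}

Since $\Phi(V(G))\ge r|f|$, Theorem~\ref{thm:edp} follows from the next statement.

\begin{theorem}\label{thm:ind}
For every $K\subseteq V(G)$, a routing in $G[K]$ of at least $\Phi(K)/(168r^3)$
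pairs can be found in polynomial time.
\end{theorem}

The proof is by induction on $|K|$.

\mypar{Base case.}
If $\sP(K)$ is empty, the empty routing will do.

\mypar{Choosing the cut.}
Otherwise $K$ itself is sparse. Let $v$ be the smallest vertex of $K$ such that
$Q=\{u\in K:u\le v\}$ contains a sparse set, and let $U$ be a maximal sparse subset
of $Q$. A path $P\in\sP(K)$ that meets $U$ is
\begin{itemize}
\item \emph{anchored} if it lies in $U$ and $B(P)\cap K\subseteq U$;
\item \emph{loose} if it lies in $U$ and $B(P)\cap K\not\subseteq U$;
\item \emph{crossing} if it does not lie in $U$.
\end{itemize}
Let $a$, $b$, and $c$ be the total flow on the anchored, loose, and crossing paths,
respectively, and let $m=a+b+c$. Since $U$ is sparse,
\begin{equation}\label{eq:cross}
  c\le\capa(\delta_K(U))<\frac{\mu(U)}{6r}\le\frac{m}{6r}.
\end{equation}
In particular $m>0$ and $U\neq\emptyset$.

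\begin{lemma}\label{lem:anchored}
A routing in $G[U]$ of at least $a/(42r^2)$ pairs can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $C_p$, $p\in R$, be the maximal sets among the sets $C(P)$ with $P$ anchored.
By Lemma~\ref{lem:order}(b) they are pairwise disjoint and nonadjacent. Let $f_p$ be
the part of $f$ on the anchored paths inside $C_p$, so that
$\sum_{p\in R}|f_p|=a$. Each $p\in R$ is the largest vertex of an anchored path, so
$p\le v$ and $B_p\cap K\subseteq U$. Hence adding $C_p\cap K$ to $U$ keeps $U$ inside
$Q$ and adds no edge to $\delta_K(U)$. By the maximality of $U$,
\begin{equation}\label{eq:closed}
  (C_p\cup B_p)\cap K\subseteq U.
\end{equation}

By the choice of $v$, no subset of $Q\setminus\{v\}$ is sparse. This is exactly the
cut condition for a feasible flow $g$ in $G[K]$ that sends $\mu(u)/(6r)$ from each
$u\in K$ to $T=\{w\in K:w\ge v\}$. Allot to every $P\in\sP(K)$ its own $f(P)/(6r)$
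units of $g$, starting at the source of $P$.

Fix $p\in R$. As $p\le v$, Lemma~\ref{lem:order}(c) lets us stop the flow allotted to
the paths of $f_p$ where it first meets $B_p$. Some vertex $z_p\in B_p\cap K$ then
receives at least $|f_p|/(6r^2)$. Both this flow into $z_p$ and $f_p$ lie in
\[
  H_p=G[(C_p\cap K)\cup\{z_p\}],
\]
so Proposition~\ref{prop:hub} routes at least $|f_p|/(42r^2)$ pairs in $H_p$.
By~\eqref{eq:closed}, $H_p$ is a subgraph of $G[U]$. For $p\ne p'$, the only possible
common vertex of $H_p$ and $H_{p'}$ is $z_p=z_{p'}$, so these graphs share no edge and
no pair. We return the union of their routings.
\end{proof}

\mypar{Inductive step when $b\ge m/3$.}
There is a loose path, so $U\neq K$, and we can apply induction to both $U$ and
$K\setminus U$. This split removes the crossing paths from the potential, raises the
coefficient of every loose path by at least one, and lowers no other coefficient.
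By~\eqref{eq:cross},
\[
  \Phi(U)+\Phi(K\setminus U)\ \ge\ \Phi(K)+b-2rc\ \ge\ \Phi(K),
\]
so the union of the two routings is large enough.

\mypar{Inductive step when $b<m/3$.}
By~\eqref{eq:cross} we have $c<m/6$, and so $a>m/2$. We apply
Lemma~\ref{lem:anchored} to $U$ and induction to $K\setminus U$. Since
$\Phi(K\setminus U)\ge\Phi(K)-2rm$, the number of routed pairs is at least
\[
  \frac{m}{84r^2}+\frac{\Phi(K)-2rm}{168r^3}=\frac{\Phi(K)}{168r^3}.
\]

In both cases the recursive calls are made on disjoint proper subsets of $K$. So there
are $\Oh(|K|)$ calls in all, and each does polynomial work. This proves
Theorem~\ref{thm:ind}, and with it Theorem~\ref{thm:edp}.\hfill$\Box$

\section{Algorithm for \ndp in Bounded Treewidth Graphs}\label{sec:ndp}

From here on the capacities are on the vertices. We first adapt
Proposition~\ref{prop:hub} and then the induction.

\subsection{Routing to a single vertex under node capacities}

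A statement of the following kind is proved in \cite[Sect.~4.1]{EMPR} with the
clustering technique of~\cite{CKS05}. The uncrossing argument gives it directly.

\begin{proposition}\label{prop:nodehub}
Proposition~\ref{prop:hub} holds for node capacities.
\end{proposition}

\begin{proof}
Form the usual digraph $D$. Each vertex $u$ of $H$ gives an arc $u^-u^+$ of capacity
$\capa(u)$, and each edge $uw$ gives arcs $u^+w^-$ and $w^+u^-$ of infinite capacity.
Construct $I$, $X_0$, $Y_1,\dots,Y_q$, and $X$ as in Proposition~\ref{prop:hub}, now in
$D$, with $\delta^+$, $s_i^-$, $t_i^-$, $z^+$ in place of $\delta$, $s_i$, $t_i$, $z$.
The same reasoning shows that the pairs of $I$ can be routed in $H$, that the sets
$Y_j\setminus X_0$ are disjoint and connected (ignoring directions), and that
$\capa(\delta^+(X))\le2|I|+q$.

Let $W_j$ be the set of vertices of $H$ with a copy in $Y_j\setminus X_0$. It is
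connected and contains a pair. If $u^+\in Y_j$, then $u^-\in Y_j$ by maximality, because
adding $u^-$ cannot increase $\rho$. So for $j\ne l$ we cannot have both
$u^+\in Y_j\setminus X_0$ and $u^-\in Y_l\setminus X_0$. The sets $W_j$ are therefore
disjoint, and $q$ pairs can be routed.

Since $\delta^+(X)$ has finite capacity, it equals $\{u^-u^+:u\in Z\}$ for a set $Z$ with
$\capa(Z)\le2|I|+q$. For $i\notin I$, the set $Z$ meets all $s_i$--$z$ paths or all
$t_i$--$z$ paths. Hence it meets all $s_i$--$z$ paths or all $s_i$--$t_i$ paths. As
before, $\sum_i y_i\le|I|+2\capa(Z)\le7\max\{|I|,q\}$.
\end{proof}

\subsection{Changes to the induction}

Keep $\Phi$ and $\mu$, and call $A\subseteq K$ sparse if
$\capa(N(A)\cap K)<\mu(A)/(6r)$. Such sets can again be found by minimum cuts: link each
vertex $u$ of $A$ to its neighbors through the split digraph of $G[K]$, by placing the
supply $\mu(u)/(6r)$ at $u^+$ and reading off $A$ as the set of $u$ with $u^+$ on the
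source side. Choose $v$, $Q$, and $U$ as before. Every crossing path meets $N(U)\cap K$,
so $c<m/(6r)$ still holds. Adding $C_p\cap K$ to $U$ adds no vertex to $N(U)\cap K$,
so~\eqref{eq:closed} still holds. Two steps in the proof of Lemma~\ref{lem:anchored}
change.

\mypar{The flow $g$.}
We now send $\mu(u)/(7r)$ from each $u\in K$ to $T$. By max-flow min-cut in the split
digraph, it is enough to check, for every $Z\subseteq K$, that
$\mu(A\cup Z)\le7r\,\capa(Z)$, where $A$ is the set of vertices of $K\setminus Z$ with no
path to $T$ in $G[K\setminus Z]$. The set $A$ lies in $Q\setminus\{v\}$, so it is not
sparse, and $N(A)\cap K\subseteq Z$. Thus $\mu(A)\le6r\,\capa(Z)$. Moreover
$\mu(Z)\le\capa(Z)$, since $f$ is feasible. The inequality follows.

\mypar{Combining the routings.}
Before rounding, we merge all graphs $H_p$ that have the same vertex $z_p$. The merged
graphs are vertex-disjoint. In each of them, the sum of the flows $f_p$ is feasible as a
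part of $f$, and the sum of the flows into $z_p$ is feasible as a part of the single flow
$g$. Applying Proposition~\ref{prop:nodehub} to each merged graph routes at least
$a/(49r^2)$ pairs in $G[U]$.

\medskip
The two inductive steps now go through with $98$ and $196$ in place of $84$ and $168$.
This proves Theorem~\ref{thm:ndp}.\hfill$\Box$

\end{document}
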